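\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3.2cm,right=3cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\vv{\textsc{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Multiple positive NLS bound states on metric graphs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adami, Serra and Tilli proved that, for large mass, each bounded edge of a
noncompact metric graph carries a positive bound state of the subcritical
focusing NLS equation, which has least energy among the functions whose maximum
lies on that edge. We give a short proof of this theorem. It rests on one
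estimate, obtained from $A^2+B^2\ge 2AB$ and a count of preimages: a competitor
of almost least energy is uniformly small outside the edge. Both the existence
of a minimizer and the Euler--Lagrange equation follow from it in a few lines.
\end{abstract}

\section{Introduction}

Let $p\in(2,6)$, and consider on a noncompact metric graph $\G$ the NLS energy
\[
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx,
\]
restricted to the real functions of mass $\mu>0$,
\[
H^1_\mu(\G)=\bigl\{u\in H^1(\G)\,:\ \|u\|_{L^2(\G)}^2=\mu\bigr\}.
\]
Its absolute minimizers, the ground states, fail to exist on many graphs
\cite{ast}. We are concerned with its critical points, the \emph{bound states}.
These are the functions $u\in H^1_\mu(\G)$ such that, for some $\lambda\in\R$,
\begin{equation}\label{euler}
\int_\G\bigl(-u'\eta'+|u|^{p-2}u\,\eta\bigr)\,dx=\lambda\int_\G u\eta\,dx
\qquad\forall\eta\in H^1(\G).
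\end{equation}
Equivalently, $u''+|u|^{p-2}u=\lambda u$ on each edge, and the outgoing
derivatives of $u$ add up to zero at each vertex (the Kirchhoff condition).

Here $\G$ is connected and has finitely many edges, each a compact interval or a
halfline, and at least one of them is a halfline. Loops and multiple edges may
occur, and a loop contributes two to the degree of its vertex. The space
$H^1(\G)$ consists of the continuous functions on $\G$ that are $H^1$ on each
edge. We write $\ell$ for the length of the shortest edge.

Fix a bounded edge $e$, with no endpoint of degree two, and minimize the energy
among the functions of mass $\mu$ whose modulus is largest on $e$. The main
theorem of \cite{main} (Theorems 3.3 and 4.3, Lemma 4.2 and Corollary 4.4 there)
says that, for large $\mu$, this problem has a solution, and that every solution
is a bound state, never vanishes, and reaches its maximal modulus on $e$ only.
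A graph with $k$ bounded edges thus has at least $k$ positive bound states. We
prove all these statements (Theorems~\ref{exist} and~\ref{bound},
Corollary~\ref{multi}) under the condition $\ell\mu^{(p-2)/(6-p)}\ge C_p$.

There are two difficulties, and \cite{main} treats them separately. A minimizing
sequence might lose mass at infinity. This is excluded by a trichotomy for weakly
convergent sequences, which uses the Brezis--Lieb lemma and an estimate of the
energy lost along the halflines, together with Gagliardo--Nirenberg inequalities.
Moreover, a minimizer might also reach its maximum outside $e$, and then it need
not solve \eqref{euler}. This is excluded by a refined P\'olya--Szeg\H{o}
inequality on an enlarged graph. Both steps rely on the minimality of solitons.
The scheme was later adapted to the action functional in \cite{ddgs} and to
equations with a potential in \cite{liu}. For $p=4$, a different construction by
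elliptic functions and Dirichlet-to-Neumann maps is given in \cite{bmp}. It
yields precise asymptotics, but refers to \cite{main} for the minimality.

We remove both difficulties with a single inequality. After a scaling, which
turns a large mass into long edges, every competitor $u$ satisfies
\begin{equation}\label{idea}
E(u,\G)\ \ge\ \Lambda+c\,\|u\|_{L^\infty(\G\setminus e)}^{(p+2)/2}-o(1)
\qquad\text{as }\ell\to\infty,
\end{equation}
where $\Lambda$ is the infimum and $c>0$ depends only on $p$. So almost
minimizers are small outside $e$, which settles the second difficulty. It also
settles the first, because where $u$ is small the mass term dominates the
nonlinearity, and Fatou's lemma applies. None of the tools listed in the previous
paragraph is needed. Apart from basic facts on Sobolev spaces and ODEs, we use
only the one-dimensional area formula.

We take from \cite{main} the minimization problem, the truncated soliton as a
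competitor, the idea of counting preimages above the level $\sqrt{\mu/\ell}$, the
renormalization of the weak limit, and the final passage to \eqref{euler}. The
positivity argument is that of \cite{ast}. Lemma~\ref{square} is the classical
device of Bogomol'nyi \cite{bog} and Modica--Mortola \cite{mm}; its use with a
potential that vanishes at the maximum of $u$ is in the spirit of Sz.-Nagy's proof
of the sharp one-dimensional interpolation inequalities \cite{nagy}. That
compactness is restored when the nonlinearity is small outside a bounded region is
the principle behind the penalization method of del Pino and Felmer \cite{dpf}.
Our contribution is estimate \eqref{idea} and its use for both halves of the
theorem.

Section~2 contains a lower bound for the energy and a computation on the soliton.
In Section~3 we prove \eqref{idea} and solve the minimization problem. In
Section~4 we show that the minimizers are bound states, and Section~5 gives some
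examples.

\section{Two elementary tools}

We use throughout the exponents
\[
q=p-2,\qquad r=2+\frac q2,\qquad \beta=\frac q{4-q}=\frac{p-2}{6-p},
\]
and note that $p<6$ means $r>q$. For $0\le t\le M$ we set
\[
g_M(t)=t\,\sqrt{\tfrac2p\,(M^q-t^q)},\qquad c=\int_0^1 g_1(t)\,dt>0 .
\]
Then $g_M(t)$ increases with $M$, and
\begin{equation}\label{g}
\int_0^M g_M(t)\,dt=cM^r,\qquad g_M(t)\le tM^{q/2}.
\end{equation}

The area formula (see e.g.\ \cite[Chapter 3]{leoni}) states that
\[
\int_I g(w)\,|w'|\,dx=\int_\R g(t)\,\#w^{-1}(t)\,dt
\]
if $w$ is locally absolutely continuous on an interval $I$ and $g\ge0$ is a Borel
function. Summing over the edges gives the same formula on $\G$, since the
vertices affect only finitely many values of $t$.

\begin{lemma}\label{square}
Let $u\in H^1_\mu(\G)$, $M=\|u\|_{L^\infty(\G)}$ and
$n(t)=\#\{x\in\G:|u(x)|=t\}$. Then
\[
E(u,\G)+\frac\mu p\,M^q\ \ge\ \int_0^M n(t)\,g_M(t)\,dt .
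\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\frac12\int_\G\bigl(|u'|^2+g_M(|u|)^2\bigr)\,dx\ \ge\ \int_\G g_M(|u|)\,|u'|\,dx,
\]
and we apply the area formula to $w=|u|$.
\end{proof}

The second tool is the soliton of height one,
$\phi(x)=\operatorname{sech}^{2/q}\bigl(qx/\sqrt{2p}\bigr)$. By differentiation,
\begin{equation}\label{ode}
\phi'=-g_1(\phi)\quad\text{on }\R^+,\qquad \phi''=\tfrac2p\,\phi-\phi^{p-1}.
\end{equation}
We define
\[
m=\int_0^\infty\phi^2\,dx,\qquad \psi(M)=cM^r-\frac mp\,M^q\quad(M\ge0).
\]

\begin{lemma}\label{sol}
We have $E(\phi,\R^+)=\psi(1)=\min\psi<0$.
\end{lemma}

\begin{proof}
Let $P=\int_0^\infty\phi^p\,dx$. The first equation in \eqref{ode} gives
$\int_0^\infty|\phi'|^2dx=-\int_0^\infty g_1(\phi)\phi'\,dx=c$. Squaring the first
equation, multiplying the second by $\phi$, and integrating both over $\R^+$, we get
\[
c=\tfrac2p\,(m-P),\qquad c=P-\tfrac2p\,m .
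\]
The first identity gives $E(\phi,\R^+)=c/2-P/p=c-m/p=\psi(1)$. Eliminating $P$
gives $qm/p=rc$, so that $\psi'(M)=rc\,(M^{r-1}-M^{q-1})$. As $r>q$, the function
$\psi$ decreases strictly on $[0,1]$ from $\psi(0)=0$, and increases afterwards.
\end{proof}

\section{Minimization with the maximum on a given edge}

Let $e$ be a bounded edge whose endpoints have degree different from two. As in
\cite{main}, this is only a convention, since the two edges at a vertex of degree
two can be merged. We call an end of $e$ \emph{branching} if it lies at a vertex
of degree at least three, and we let $N$ be the number of branching ends. As $\G$
is not a compact interval, either $N=1$ ($e$ is a terminal edge) or $N=2$ (this
includes loops). We set
\[
V_\mu=\bigl\{u\in H^1_\mu(\G)\,:\ \|u\|_{L^\infty(e)}=\|u\|_{L^\infty(\G)}\bigr\},
\qquad \Lambda=\inf_{u\in V_\mu}E(u,\G),
\]
and for $u\in V_\mu$ we write
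\[
M=M(u)=\|u\|_{L^\infty(e)},\qquad a=a(u)=\|u\|_{L^\infty(\G\setminus e)}\le M .
\]

\begin{lemma}\label{count}
Let $u\in V_\mu$ and $\delta=\sqrt{\mu/\ell}$. For almost every $t\in(\delta,M)$
we have $n(t)\ge N$, and $n(t)\ge N+1$ if in addition $t<a$.
\end{lemma}

\begin{proof}
Every edge contains a \emph{low point}, where $|u|\le\delta$, for otherwise its
mass would exceed $\delta^2\ell=\mu$. Take $t\in(\delta,M)$ different from the
values of $|u|$ at the vertices, so that all preimages of $t$ are interior to edges.

Suppose $|u(\vv)|>t$ at a branching end $\vv$ of $e$. Leaving $\vv$ in any of the
$\deg(\vv)$ directions, we meet the value $t$ before we reach a low point of that
edge. The preimages so found are distinct (on a loop, the two of them lie on
opposite sides of a low point). Hence $n(t)\ge3\ge N+1$.

Otherwise $|u|<t$ at the $N$ branching ends. Moving towards each of them from a
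point of $e$ where $|u|=M$, we find $N$ preimages in $e$. If $t<a$, some other
edge contains both a point where $|u|>t$ and a low point, hence one more preimage.
\end{proof}

The next lemma is the heart of the proof. It is stated for the mass $Nm$, to which
the general case will be reduced by scaling.

\begin{lemma}\label{local}
There are $b,\ell_0>0$, depending only on $p$, with the following property. If
$\mu=Nm$ and $\ell\ge\ell_0$, then $-\infty<\Lambda<-\mu b^q/p$, and every
minimizing sequence $\{u_j\}\subset V_\mu$ is bounded in $H^1(\G)$ and satisfies
\begin{equation}\label{sep}
a(u_j)<b<M(u_j)\qquad\text{for large }j.
\end{equation}
\end{lemma}

\begin{proof}
Below, $o(1)$ stands for quantities that depend only on $p$, $N$ and $\ell$, and
tend to zero as $\ell\to\infty$.

\medskip\noindent\emph{Step 1: lower bound.} Let $u\in V_\mu$. By
Lemma~\ref{count},
\[
n\ \ge\ N+\mathbf 1_{(0,a)}-3\cdot\mathbf 1_{(0,\delta)}\qquad\text{a.e.\ on }(0,M).
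\]
We insert this in Lemma~\ref{square}. By \eqref{g}, the three terms contribute
$NcM^r$, at least $\int_0^a g_a\,dt=ca^r$, and at least $-\frac32\delta^2M^{q/2}$.
Since $\mu=Nm$ and $\delta^2\le2m/\ell$, we obtain
\begin{equation}\label{key}
E(u,\G)\ \ge\ \Bigl[N\psi(M)-\frac{3m}\ell\,M^{q/2}\Bigr]+c\,a^r .
\end{equation}
As $r>q$, the bracket tends to $+\infty$ as $M\to\infty$, uniformly in $\ell\ge1$.
As $\ell\to\infty$, it tends to $N\psi(M)$ uniformly for bounded $M$. By
Lemma~\ref{sol}, its minimum over $M\ge0$ is therefore $N\psi(1)+o(1)$.

\medskip\noindent\emph{Step 2: upper bound.} Let $I=\R^+$ if $N=1$, and $I=\R$ if
$N=2$. On $I$, the soliton $\phi$ has mass $Nm=\mu$ and energy $N\psi(1)$. The
truncation $(\phi-\phi(\ell/2))^+$ is supported in $I\cap[-\ell/2,\ell/2]$ and
tends to $\phi$ in $H^1(I)$ as $\ell\to\infty$. We place it on $e$, with the origin
at the vertex of degree one if $N=1$, extend it by zero, and normalize its mass.
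This gives an element of $V_\mu$ with energy $N\psi(1)+o(1)$. Together with Step~1,
this proves
\begin{equation}\label{level}
\Lambda=N\psi(1)+o(1),\qquad
E(u,\G)\ge\Lambda+c\,a(u)^r-o(1)\quad\forall u\in V_\mu .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.} Fix $b>0$ such that
$\psi(1)<-mb^q/p$. Then choose $\ell_0\ge1$ such that, for $\ell\ge\ell_0$ and
$N=1,2$, we have $\Lambda<-\mu b^q/p$ and the last error in \eqref{level} is less
than $cb^r/2$. If $E(u_j,\G)\to\Lambda$, then \eqref{level} gives $a(u_j)<b$ for
large $j$, while \eqref{key} shows that $M(u_j)$ is bounded. Finally,
\[
\tfrac12\|u_j'\|_{L^2(\G)}^2\ \le\ E(u_j,\G)+\frac\mu p\,M(u_j)^q .
\]
Hence $\{u_j\}$ is bounded in $H^1(\G)$. Since the left-hand side is nonnegative,
we also get $M(u_j)>b$ as soon as $E(u_j,\G)<-\mu b^q/p$.
\end{proof}

\begin{theorem}\label{exist}
There is a constant $C_p$, depending only on $p$, such that if
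$\ell\mu^\beta\ge C_p$, then the infimum $\Lambda$ is negative and attained, and
every minimizer $u\in V_\mu$ satisfies
\begin{equation}\label{strict}
\|u\|_{L^\infty(e)}>\|u\|_{L^\infty(\G\setminus e)} .
\end{equation}
\end{theorem}

\begin{proof}
Multiply all the lengths in $\G$ by $\sigma=(\mu/(Nm))^\beta$, and replace each
function $u$ by $\sigma^{-2/q}u(x/\sigma)$. This multiplies masses by
$\sigma^{-1/\beta}$ and energies by $\sigma^{-1-4/q}$, and it preserves the
position of the maxima. Taking $C_p=(2m)^\beta\ell_0$, we may therefore assume
that $\mu=Nm$ and $\ell\ge\ell_0$. Then Lemma~\ref{local} gives $\Lambda<0$.
Applied to a constant sequence, it also gives \eqref{strict} for every minimizer.

To find a minimizer, let $\{u_j\}$ be a minimizing sequence. Passing to a
subsequence, we may assume that $u_j\rightharpoonup u$ in $H^1(\G)$ and that
$u_j\to u$ uniformly on compact sets. By \eqref{sep},
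$\|u\|_{L^\infty(\G\setminus e)}\le b\le\|u\|_{L^\infty(e)}$. Hence $u\not\equiv0$,
and $su\in V_\mu$ for $s=\sqrt\mu/\|u\|_{L^2(\G)}\ge1$.

Let $\kappa=-\Lambda/\mu$, so that $\kappa>b^q/p$, and consider
\[
J(v)=\frac12\int_\G|v'|^2\,dx+\int_\G v^2\Bigl(\kappa-\frac{|v|^q}p\Bigr)\,dx .
\]
On $V_\mu$ we have $J=E(\cdot,\G)-\Lambda\ge0$, and in particular $J(u_j)\to0$.
The first integral is weakly lower semicontinuous. For $v=u_j$, the second
integrand converges uniformly on $e$, and on $\G\setminus e$ it is
\emph{nonnegative} by \eqref{sep}. Fatou's lemma thus gives $J(u)\le0$, and so
\[
0\ \le\ J(su)\ =\ s^2J(u)-\frac{s^p-s^2}p\int_\G|u|^p\,dx\ \le\ 0 .
\]
It follows that $s=1$ and $J(u)=0$, that is, $u\in V_\mu$ and $E(u,\G)=\Lambda$.
\end{proof}

\section{From minimizers to bound states}

With \eqref{strict} at hand, the remaining arguments are standard.

\begin{theorem}\label{bound}
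Let $\ell\mu^\beta\ge C_p$, and let $u$ be any minimizer of $E(\cdot,\G)$ in
$V_\mu$. Then $u$ is a local minimizer of the energy in $H^1_\mu(\G)$, and it
solves \eqref{euler} with some $\lambda>0$. Moreover, $u$ is either everywhere
positive or everywhere negative on $\G$.
\end{theorem}

\begin{proof}
Since $H^1(\G)$ embeds continuously in $L^\infty(\G)$, inequality \eqref{strict}
holds in a neighborhood of $u$. So $V_\mu$ contains a neighborhood of $u$ in
$H^1_\mu(\G)$, and $u$ is a local minimizer there. The Lagrange multiplier rule
gives \eqref{euler}, and the choice $\eta=u$ yields
\[
\lambda\mu=\|u\|_{L^p(\G)}^p-\|u'\|_{L^2(\G)}^2\ \ge\ -2E(u,\G)=-2\Lambda>0 .
\]

The function $w=|u|$ is also a minimizer in $V_\mu$, hence a bound state. Suppose
that $w(x_0)=0$. The outgoing derivatives of $w$ at $x_0$ are nonnegative and add
up to zero (whether or not $x_0$ is a vertex), so they all vanish. By uniqueness
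for the Cauchy problem, $w=0$ on every edge containing $x_0$. The zero set of $w$
is therefore open as well as closed. Since $\G$ is connected and $\mu>0$, this set
is empty, and $u$ has a strict sign.
\end{proof}

\begin{corollary}\label{multi}
If $\G$ has $k$ bounded edges and no vertex of degree two, then it has at least
$k$ positive bound states of mass $\mu$ whenever $\ell\mu^\beta\ge C_p$.
\end{corollary}

\begin{proof}
For each bounded edge $e$, Theorems~\ref{exist} and~\ref{bound} provide a positive
bound state $u_e$. A function cannot satisfy \eqref{strict} for two different
edges, so these bound states are distinct.
\end{proof}

\begin{remark}
Two by-products of the proof in \cite{main} are not recovered here. One is the
general trichotomy for weakly convergent sequences. The other is that, for the mere
existence of a minimizer, the mass threshold can be taken to depend on the length
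of $e$ rather than on $\ell$. Neither is part of the statements of the main
results. The comments on orbital stability in \cite{main} appeal to local
minimality, which is contained in Theorem~\ref{bound}; we do not discuss the
dynamics.
\end{remark}

\section{Some examples}

We end with three examples on the scope of the argument.

\begin{example}
Undoing the scaling in \eqref{level}, we find that on a fixed graph
\[
\lim_{\mu\to\infty}\frac{E(u_e,\G)}{\mu^{2\beta+1}}
=\frac{\psi(1)}{N^{2\beta}\,m^{2\beta+1}}<0 .
\]
This limit is strictly lower for $N=1$ than for $N=2$. So if $\G$ has a terminal
edge and $\mu$ is large, the bound states on the non-terminal edges are local
minimizers but not ground states (compare Example~5.2 in \cite{main}).
\end{example}

\begin{example}
The convention on vertices of degree two cannot be dropped. Inserting $k$ such
vertices in $\R^+$ creates $k$ bounded edges, yet the only positive bound state of
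mass $\mu$ is a rescaled half-soliton. In our proof, the convention enters through
the bound $n(t)\ge3$ in Lemma~\ref{count}.
\end{example}

\begin{example}
Noncompactness was used only to ensure that $N\ge1$, and the number of edges plays
no role in the estimates. Theorems~\ref{exist} and~\ref{bound} therefore hold, with
the same proof and the same $C_p$, on every connected graph with finite degrees and
at most countably many edges, provided that $N\ge1$ and that the infimum $\ell$ of
the edge lengths is positive. This covers compact graphs other than the interval
and the circle, as well as square grids and infinite regular trees with edges of
equal length.
\end{example}

\end{document}
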